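\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand\dssymb{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{\small //}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\SOn}{{\rm SO}(n)}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\nS}{\nabla_{\!S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
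\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[An extremal property of ellipsoids for circumscribed polytopes]{Outer linearizations of gauge functions and a Macbeath theorem for circumscribed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
By a theorem of Macbeath ({\it Proc.\ Cambridge Philos.\ Soc.}, 1951), no convex body is harder to approximate in volume by inscribed polytopes with $N$ vertices than an ellipsoid. For circumscribed polytopes with $N$ facets this can fail, and the known substitute, due to Schneider ({\it Monatsh.\ Math.}, 1967), fixes the mean width of the body instead of its volume.

We prove that the affinely invariant statement is nevertheless true in every dimension $n\geq 3$ as soon as $N$ exceeds a threshold that depends only on $n$: among all convex bodies of given volume, the least volume of a circumscribed polytope with at most $N$ facets is maximal precisely for ellipsoids. The inequality has no error term and requires no regularity of the body. We also establish a stability estimate with the optimal exponent. The proof is based on outer linearizations of gauge functions with prescribed points of contact, and on a coercivity estimate that comes from the tilting of ridges.

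As applications, we strengthen Schneider's inequality for many facets, obtain a higher-dimensional analogue of a theorem of L\'az\'ar, and identify the worst case of the Wulff problem for polytopes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two extremal principles for polytopal approximation}
A basic question in the approximation theory of convex bodies is which body is the hardest to approximate by polytopes of a given complexity. Throughout, a \textit{convex body} is a compact, convex subset of $\Rn$ with nonempty interior, $B_n$ and $\Sp$ are the Euclidean unit ball and sphere, and $\kappa_n\coloneqq\vol_n(B_n)$. For a convex body $K$ and $N\geq n+1$, let
\begin{align*}
I_N(K)&\coloneqq\sup\{\vol_n(P):\,P\subseteq K \text{ is a polytope with at most $N$ vertices}\},\\
\Phi_N(K)&\coloneqq\inf\{\vol_n(P):\,P\supseteq K \text{ is a polytope with at most $N$ facets}\}.
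\end{align*}
For inscribed polytopes, the question was answered by Sas \cite{Sas} in the plane and by Macbeath, using Steiner symmetrization, in all dimensions.

\begin{thmx}[Macbeath \cite{Macbeath}]\label{thm:Macbeath}
For every convex body $K$ and every $N\geq n+1$,
\[
\frac{I_N(K)}{\vol_n(K)}\geq\frac{I_N(B_n)}{\kappa_n}.
\]
\end{thmx}

For circumscribed polytopes, Schneider worked with rotation means, which preserve the mean width $w(K)$. His general extremal principle contains the following result.

\begin{thmx}[Schneider \cite{Schneider-1967}]\label{thm:Schneider}
For every convex body $K$ and every $N\geq n+1$,
\[
\Phi_N(K)\leq\left(\frac{w(K)}{2}\right)^n\Phi_N(B_n).
\]
\end{thmx}

Theorem~\ref{thm:Schneider} is not affinely invariant. Moreover, unless $K$ is a ball, its right-hand side does not tend to $\vol_n(K)$ as $N\to\infty$, so that it does not control the error of approximation. The true counterpart of Theorem~\ref{thm:Macbeath}, which implies Theorem~\ref{thm:Schneider} by Urysohn's inequality, would be
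\begin{equation}\label{eq:question}
\frac{\Phi_N(K)}{\vol_n(K)}\leq\frac{\Phi_N(B_n)}{\kappa_n}.
\end{equation}
This cannot hold for all $N$. If $N=n+1$ and $K$ is a cube, then the left-hand side equals $n^n/n!$ (see \cite{Lassak}), which is larger than the right-hand side $n^{n/2}(n+1)^{(n+1)/2}/(n!\,\kappa_n)$ for $2\leq n\leq 7$. For the problem of the worst planar body for quadrilaterals, we refer to \cite{FG}. Macbeath's principle also breaks down for polytopes with $N$ vertices in arbitrary position, as was recently shown by Gorodzha, Hoehner, and Kur \cite{GHK}.

\medskip

The evidence in favor of \eqref{eq:question} is asymptotic. Gruber \cite{Gruber-1993} proved that if $\partial K$ is of class $C^2$ with positive curvature, then
\begin{equation}\label{eq:Gruber}
\Phi_N(K)-\vol_n(K)\sim\frac{\dv_{n-1}}{2}\,\as(K)^{\frac{n+1}{n-1}}\,N^{-\frac{2}{n-1}}\qquad\text{as }N\to\infty,
\end{equation}
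and B\"or\"oczky \cite{Boroczky-2000} removed the positivity assumption. Here, $\as(K)$ is the affine surface area, $\as(B_n)=n\kappa_n$, and
\begin{equation}\label{eq:div}
\dv_m\coloneqq\lim_{k\to\infty}k^{2/m}\inf_{X\subseteq\R^m,\,|X|\leq k}\int_{[0,1]^m}\min_{z\in X}|x-z|^2\dint x\in(0,\infty).
\end{equation}
By the affine isoperimetric inequality, each smooth body therefore satisfies \eqref{eq:question} from some $N$ on. This threshold, however, depends on $K$, and \eqref{eq:Gruber} does not identify the worst body for a single value of $N$. In particular, it gives no information about perturbations of the ball that oscillate at the scale of the facets.

\subsection{Outer linearizations of gauge functions}
Hoehner and Mussnig \cite{HM} recently extended Schneider's principle to convex functions. They replace circumscribed polytopes by \textit{outer linearizations}, that is, by suprema of supporting affine functions with prescribed slopes, and they average Legendre--Fenchel transforms over rotations.

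The aim of this paper is to prove \eqref{eq:question} for $n\geq 3$, for all convex bodies, and for all $N\geq N_0(n)$. We adopt the functional point of view of \cite{HM} and apply it to the gauge function of $K$, but we prescribe the \textit{points of contact} instead of the slopes. Supporting functions at given points depend linearly on the function they support. As a consequence, averaging over rotations removes all second derivatives from the error, and we obtain \eqref{eq:question} up to a loss that involves first derivatives only.

This loss is recovered from the ridges, that is, the $(n-2)$-dimensional faces. When the ball is perturbed and the directions of contact are kept fixed, the ridges of the circumscribed polytope tilt. This saves volume, and we show that at all high frequencies the saving exceeds the loss by an arbitrarily large factor. A ridge can only tilt if it has positive dimension, which is the reason for the assumption $n\geq 3$.

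\subsection{Overview of the paper}
The main results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} collects notation and known facts. In Section~\ref{sec:far}, we deal with bodies that are not close to an ellipsoid. Section~\ref{sec:ball} contains the properties of the optimal polytopes of the ball that we need. In Section~\ref{sec:transport}, we transport these polytopes to nearby bodies, and in Section~\ref{sec:ridges}, we estimate the volume saved at the ridges. The proofs are completed in Section~\ref{sec:proofs}, and applications follow in Section~\ref{sec:applications}.

\section{Main results}\label{sec:main}

The \textit{relative error} of best outer approximation,
\[
e_N(K)\coloneqq\frac{\Phi_N(K)}{\vol_n(K)}-1,
\]
is invariant under invertible affine maps. Our first result is the counterpart of Theorem~\ref{thm:Macbeath}.

\begin{theorem}\label{mainThm}
For every $n\geq 3$, there exists $N_0=N_0(n)$ such that
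\[
e_N(K)\leq e_N(B_n)
\]
for every $N\geq N_0$ and every convex body $K$ in $\Rn$. Equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

We measure the deviation of $K$ from the family of ellipsoids by
\[
\mathcal{A}(K)\coloneqq\inf\left\{\frac{\vol_n(K\triangle E)}{\vol_n(K)}:\,E\text{ is an ellipsoid},\ \vol_n(E)=\vol_n(K)\right\}.
\]
Our second result is a stability estimate that is uniform in $N$.

\begin{theorem}\label{stabThm}
For every $n\geq 3$, there exist $N_0=N_0(n)$ and $c_n>0$ such that
\[
e_N(K)\leq\big(1-c_n\,\mathcal{A}(K)^2\big)\,e_N(B_n)
\]
for every $N\geq N_0$ and every convex body $K$ in $\Rn$.
\end{theorem}

The exponent $2$ is optimal (see Remark~\ref{re:exponent}). The example of the cube shows that a restriction on $N$ is necessary, at least for $n\leq 7$. Our proof uses compactness and does not give an explicit value of $N_0(n)$, and we do not determine the worst bodies for small $N$.

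\medskip

The division of the proof into a compactness argument and a second order expansion in spherical harmonics follows a scheme that is familiar from quantitative isoperimetry; see Fuglede \cite{Fuglede} and Cicalese and Leonardi \cite{CL}. The difficulty here is that the neighborhood of the ball in which the expansion is used must not depend on $N$, while the optimal polytopes of the ball are unknown. The essential step is Proposition~\ref{prop:gain}.

\section{Background and preliminaries}\label{sec:prelim}

From now on, $n\geq 3$ and $m\coloneqq n-1$. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. We write $\sigma$ for the uniform probability measure on $\Sp$, $\|\cdot\|$ for the norm of $L^2(\sigma)$, and $\nS$ and $\Delta_S$ for the spherical gradient and Laplacian. Convergence of convex bodies refers to the Hausdorff metric, and our general reference is \cite{SchneiderBook}.

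Let the origin $o$ be an interior point of $K$. The \textit{gauge function} $g=g_K$ of $K$ is the support function of the polar body $K^\circ$, so that $K=\{g\leq 1\}$. It is differentiable almost everywhere, and at each point $v$ of differentiability we have $\nabla g(v)\in K^\circ$ and $\langle\nabla g(v),v\rangle=g(v)$. A finite set $X$ of such points defines the outer linearization
\[
q_X(x)\coloneqq\max\nolimits_{v\in X}\langle\nabla g(v),x\rangle\leq g(x),\quad x\in\Rn.
\]
If $|X|\leq N$ and $q_X>0$ on $\Sp$, then $\{q_X\leq 1\}$ is a polytope with at most $N$ facets that contains $K$. Hence,
\begin{equation}\label{eq:polar}
\Phi_N(K)\leq\kappa_n\int_{\Sp}q_X^{-n}\dint\sigma,\qquad\text{while}\qquad\vol_n(K)=\kappa_n\int_{\Sp}g^{-n}\dint\sigma.
\end{equation}

For a convex function $\psi\colon\R^m\to\R$, the distributional Hessian $D^2\psi$ is a Radon measure with values in the positive semidefinite matrices. If $H$ is the density of its absolutely continuous part, then $\det H$ is the density of the absolutely continuous part of the Monge--Amp\`ere measure of $\psi$ (see \cite[Chapter 6]{EG} and \cite[Section 4]{McCann}).

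We use the Blaschke--Santal\'o inequality together with its equality case, which is due to Petty \cite{Petty}.

\begin{lemma}\label{le:BS}
If the convex body $K$ has its centroid at $o$, then $\vol_n(K)\vol_n(K^\circ)\leq\kappa_n^2$, with equality if and only if $K$ is an ellipsoid.
\end{lemma}

Next, we recall some facts on spherical harmonics (see \cite{Groemer}). We write $p=\sum_{k\geq 0}p_k$ for the expansion of $p\in L^2(\sigma)$, where $-\Delta_Sp_k=\lambda_kp_k$ and $\lambda_k=k(k+n-2)$. For $p\in H^1(\Sp)$, we have $\|\nS p\|^2=\sum_k\lambda_k\|p_k\|^2$. If $P_k$ is the Legendre polynomial of dimension $n$ and degree $k$, then
\begin{equation}\label{eq:FH}
\int_{\SOn}p(\vartheta x)\,p(\vartheta x')\dint\vartheta=\sum\nolimits_k\|p_k\|^2P_k(\langle x,x'\rangle),\quad x,x'\in\Sp,
\end{equation}
for every polynomial $p$, where we integrate with respect to the Haar probability measure. For $k\geq 1$, we have $P_k'=\frac{\lambda_k}{m}G_k$, where $G_k$ is the Legendre polynomial of dimension $n+2$ and degree $k-1$. In particular, $|G_k|\leq 1$ on $[-1,1]$, and $G_k\to 0$ uniformly on compact subsets of $(-1,1)$.

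\medskip

Let $\Nn$ be the set of convex bodies $K$ with volume $\kappa_n$ and centroid $o$ for which $\int_Kx\otimes x\dint x$ is a multiple of the identity. Every convex body has an affine image in $\Nn$, and $\Nn$ is compact (see, for example, \cite{MP}). The only ellipsoid in $\Nn$ is $B_n$. For $K\in\Nn$, we always write
\begin{equation}\label{eq:def_p}
p(v)\coloneqq g(v)-1\qquad\text{and}\qquad a(v)\coloneqq\nabla g(v)-v=p(v)v+\nS p(v),\quad v\in\Sp.
\end{equation}

\begin{lemma}\label{le:normal}
As $K\to B_n$ in $\Nn$, we have $\|a\|_\infty\to 0$,
\[
\int_{\Sp}p\dint\sigma=\frac{n+1}{2}\|p\|^2+o(\|p\|^2),\qquad\text{and}\qquad\|p_0\|+\|p_1\|+\|p_2\|=O(\|p\|^2).
\]
In particular, $\|p\|\leq\|a\|\leq C\|\nS p\|$ if $K$ is close to $B_n$.
\end{lemma}
\begin{proof}
If $K_i\to B_n$, $v_i\to v$ in $\Sp$, and $\nabla g_{K_i}(v_i)\to y$, then $y\in B_n$ and $\langle y,v\rangle=1$. Thus $y=v$, which gives the first claim. In polar coordinates, the definition of $\Nn$ says that $\int(1+p)^{-n}\dint\sigma=1$ and that, for $k\in\{1,2\}$, the function $(1+p)^{-n-k}$ is orthogonal to the harmonics of degree $k$. Expanding the powers gives the displayed estimates. The last claim follows from $\|a\|^2=\|p\|^2+\|\nS p\|^2$ and $\|p-p_0\|\leq\|\nS p\|$.
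\end{proof}

\section{A uniform asymptotic estimate}\label{sec:far}

In this section, we prove an upper bound in the spirit of \eqref{eq:Gruber} in which the body is arbitrary and may vary with $N$. As in \cite{Gruber-1993}, we work with small patches. The lack of regularity is overcome by translating the points of contact at random.

\begin{lemma}\label{le:flat}
Let $\psi_i,\psi\colon\R^m\to\R$ be convex with $\psi_i\to\psi$ pointwise, and let $k_i\to\infty$. Let $Q$ be a closed cube of volume $|Q|$, let $A$ be a symmetric matrix such that $|Q|A-D^2\psi(Q)$ is positive definite, and let $\beta>\dv_m$. For large $i$, there is a maximum $\ell_i$ of at most $k_i$ tangent functions of $\psi_i$, taken at points of differentiability, such that $\sup_Q(\psi_i-\ell_i)\to 0$ and
\[
\int_Q(\psi_i-\ell_i)\dint x\leq\frac{\beta}{2}\,(\det A)^{\frac1m}\,|Q|^{\frac{m+2}{m}}\,k_i^{-\frac2m}.
\]
\end{lemma}
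\begin{proof}
Extend a nearly optimal set in \eqref{eq:div} periodically and apply a suitable multiple of $A^{-1/2}$. This gives a periodic set $\Lambda$ of density less than $1/|Q|$ for which the mean value of $x\mapsto\min_{z\in\Lambda}\langle A(x-z),x-z\rangle$ is at most $\beta(\det A)^{1/m}|Q|^{2/m}$. Let $\Lambda_i\coloneqq k_i^{-1/m}(\Lambda+\zeta)$, where $\zeta$ is uniformly distributed in a period cell. For $x\in\R^m$, let $x-\xi_i(x)$ be the point of $\Lambda_i$ that is nearest to $x$ in the metric given by $A$. The distribution of $\xi_i(x)$ does not depend on $x$, and
\[
|\xi_i(x)|\leq r_i,\qquad\E\langle A\xi_i(x),\xi_i(x)\rangle\leq\beta(\det A)^{1/m}|Q|^{2/m}k_i^{-2/m}
\]
with deterministic $r_i\to 0$. For large $i$, the set $\Lambda_i\cap(Q+r_iB_m)$ has at most $k_i$ points, and almost surely $\psi_i$ is differentiable at all of them. Let $\ell_i$ be the maximum of the tangent functions at these points. Since the functions $\psi_i$ are locally uniformly Lipschitz, $\sup_Q(\psi_i-\ell_i)=O(r_i)$.

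For every fixed $\xi$ with $|\xi|\leq r$,
\begin{equation}\label{eq:Taylor}
\int_Q\big(\psi_i(x)-\psi_i(x-\xi)-\langle\nabla\psi_i(x-\xi),\xi\rangle\big)\dint x\leq\frac12\big\langle D^2\psi_i(Q+rB_m)\,\xi,\xi\big\rangle.
\end{equation}
Indeed, for smooth functions the integrand equals $\int_0^1t\,\partial_\xi^2\psi_i(x-t\xi)\dint t$, and the general case follows by mollification. Choose $r>0$ so that $|Q|A-D^2\psi(Q+rB_m)$ is still positive definite. Since $D^2\psi_i\to D^2\psi$ vaguely and $Q+rB_m$ is compact, $D^2\psi_i(Q+rB_m)\leq|Q|A$ for large $i$. By Fubini's theorem and \eqref{eq:Taylor},
\[
\E\int_Q(\psi_i-\ell_i)\dint x\leq\frac{|Q|}{2}\,\E\langle A\xi_i(o),\xi_i(o)\rangle,
\]
so some choice of $\zeta$ has the required property.
\end{proof}

\begin{proposition}\label{prop:far}
If $K_i\to K$ in $\Nn$ and $N_i\to\infty$, then
\[
\limsup_{i\to\infty}\frac{e_{N_i}(K_i)}{e_{N_i}(B_n)}\leq\left(\frac{\vol_n(K^\circ)}{\kappa_n}\right)^{1/m}.
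\]
\end{proposition}
\begin{proof}
Let $g_i$ and $g$ be the gauge functions of $K_i$ and $K$, and let $W$ be the boundary of $[-1,1]^n$. Every gauge function $q$ satisfies $\vol_n(\{q\leq 1\})=\frac1n\int_Wq^{-n}\dint x$. We regard the restriction of $g$ to the hyperplane of a facet of the cube as a convex function on $\R^m$, and in this proof $D^2g$ and $H$ refer to these restrictions. By homogeneity, the tangent functions of the restrictions of $g_i$ are the restrictions of the linear functions $\langle\nabla g_i(v),\cdot\rangle$.

Fix $j\in\N$ and $\beta>\dv_m$, and divide $W$ into closed $m$-dimensional cubes $Q$ of side length $2^{-j}$. Set
\[
A_Q\coloneqq\frac{D^2g(Q)}{|Q|}+2^{-j}\mathrm{Id},\qquad\gamma_Q\coloneqq\max_Qg^{-n-1},\qquad b_Q\coloneqq|Q|\,(\gamma_Q^m\det A_Q)^{\frac{1}{m+2}},
\]
and $b\coloneqq\sum_Qb_Q$. We apply Lemma~\ref{le:flat} to each $Q$ with $k_i=\lfloor N_ib_Q/b\rfloor$, and we let $q_i$ be the outer linearization of $g_i$ at all of the resulting points, of which there are at most $N_i$. Then $q_i\to g$ uniformly on $W$, and hence $\frac1n(q_i^{-n}-g_i^{-n})\leq(1+o(1))\,\gamma_Q\,(g_i-q_i)$ on $Q$. It follows that
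\begin{equation}\label{eq:sum_Q}
\limsup_{i\to\infty}N_i^{\frac2m}\big(\Phi_{N_i}(K_i)-\kappa_n\big)\leq\frac\beta2\sum_Qb_Q^{\frac{m+2}{m}}\Big(\frac{b}{b_Q}\Big)^{\frac2m}=\frac\beta2\,b^{\frac{n+1}{m}}.
\end{equation}

As $j\to\infty$, the step functions with values $A_Q$ converge to $H$ almost everywhere and stay bounded in $L^1$. Thus, the step functions with values $(\det A_Q)^{1/(m+2)}$ are bounded in $L^{(m+2)/m}$ and therefore uniformly integrable. Together with H\"older's inequality, this gives
\[
\lim_{j\to\infty}b=\int_Wg^{-m}(\det H)^{\frac{1}{n+1}}\dint x\leq\left(\int_Wg\det H\dint x\right)^{\frac{1}{n+1}}\left(\int_Wg^{-n}\dint x\right)^{\frac{n}{n+1}}.
\]
The last integral equals $n\kappa_n$. The subdifferential of a restriction of $g$ at $x$ is the projection, onto the corresponding coordinate hyperplane, of the face of $K^\circ$ with outer normal $u=x/|x|$. Its Monge--Amp\`ere measure therefore corresponds to $|x|^{-1}\dint S_{n-1}(K^\circ,u)$, where $S_{n-1}$ denotes the surface area measure. Summing over the relative interiors of the facets, we obtain
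\[
\int_Wg\det H\dint x\leq\int_{\Sp}g(u)\dint S_{n-1}(K^\circ,u)=n\vol_n(K^\circ).
\]
Consequently, $\lim_jb^{n+1}\leq(n\kappa_n)^{n+1}\vol_n(K^\circ)/\kappa_n$. We now let $j\to\infty$ and $\beta\to\dv_m$ in \eqref{eq:sum_Q} and compare with \eqref{eq:Gruber} for the ball.
\end{proof}

\section{Optimal polytopes of the ball}\label{sec:ball}

For a finite set $U\subseteq\Sp$, let $r_U(u)$ be the spherical distance from $u$ to $U$. Put $\varphi(r)\coloneqq\cos^{-n}r-1$ for $r<\pi/2$ and $\varphi(r)\coloneqq\infty$ otherwise. Since the facets of a polytope containing $B_n$ can be moved until they touch $B_n$,
\begin{equation}\label{eq:ball}
e_N(B_n)=\min_{|U|\leq N}\int_{\Sp}\varphi(r_U)\dint\sigma.
\end{equation}
The minimum is attained by Fatou's lemma. We fix a minimizer $U_N$, which has exactly $N$ points since an additional point lowers the integral. For $v\in U_N$, let $F_v$ be the facet of $\{x:\,\langle x,u\rangle\leq 1\text{ for all }u\in U_N\}$ that contains $v$. The cone $\pos(F_v)$ meets $\Sp$ in the Voronoi cell $Z_v$ of $v$. We write
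\[
\delta\coloneqq N^{-1/m}.
\]
Estimates like (a) below are known for optimal quantizers; see Gruber \cite{Gruber-2004}. We include the short exchange argument.

\begin{lemma}\label{le:Delone}
For all large $N$, the following hold.
\begin{enumerate}[\rm(a)]
\item We have $r_{U_N}\leq C\delta$, and distinct points of $U_N$ have distance at least $c\delta$.
\item For every $v\in U_N$, there exist $v'\in U_N\setminus\{v\}$ and $z_v\in(v-v')^\perp$, both within distance $C\delta$ of $v$, such that $z_v+c\delta B_n\subseteq\pos(F_v)\cup\pos(F_{v'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R\coloneqq\max r_{U_N}$, so that $R\geq c\delta$. Adding to $U_N$ a point where this maximum is attained lowers the integral in \eqref{eq:ball} by at least $cR^{m+2}$, as one sees on the cap of radius $R/4$ around that point. In particular, $R\to 0$. For $v\in U_N$, let $s(v)\leq 2R$ be the distance to the nearest other point of $U_N$. If we now remove $v$, then the distance function increases by at most $s(v)$, and only on $Z_v$. Thus, the integral increases by at most $C\sigma(Z_v)s(v)R$. By minimality,
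\begin{equation}\label{eq:exchange}
R^{m+1}\leq C\sigma(Z_v)\,s(v)\qquad\text{for every }v\in U_N.
\end{equation}
The open caps of radius $s(v)/2$ are disjoint, so fewer than $N/2$ points have $s(v)>C\delta$. Likewise, fewer than $N/2$ points have $\sigma(Z_v)>2/N$. Applying \eqref{eq:exchange} to one of the remaining points gives $R\leq C\delta$. Since $\sigma(Z_v)\leq CR^m$, it also gives $s(v)\geq cR\geq c\delta$ for every $v$. This proves (a).

By (a), the $m$-dimensional polytope $F_v$ lies between two balls with center $v$ and radii $c\delta$ and $C\delta$, and it is adjacent to at most $C$ other facets $F_{v'}$, all with $|v-v'|\leq C\delta$. Hence, one of the ridges $F_v\cap F_{v'}$ has $(m-1)$-dimensional volume at least $c\delta^{m-1}$. As its diameter is at most $C\delta$, it contains an $(m-1)$-dimensional ball of radius $c\delta$, whose center we call $z_v$. The cone over this ridge contains a ball $Y$ of the hyperplane $(v-v')^\perp$ with center $z_v$ and radius $c\delta$. The points $v$ and $v'$ lie on opposite sides of this hyperplane, at distance at least $c\delta$ from it and at most $C\delta$ from $z_v$. Therefore, $\conv(Y\cup\{v\})\subseteq\pos(F_v)$ and $\conv(Y\cup\{v'\})\subseteq\pos(F_{v'})$ together cover an $n$-dimensional ball with center $z_v$ and radius $c\delta$.
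\end{proof}

\section{Transported outer linearizations}\label{sec:transport}

In this section and the next, $K\in\Nn$ is close to $B_n$ and $N$ is large. Choose $\vartheta\in\SOn$ and $u\in\Sp$ independently and uniformly at random, let $v\in U_N$ be such that $u\in Z_v$, and set $(\bu,\bv)\coloneqq(\vartheta u,\vartheta v)$. The distribution of this pair is invariant under rotations. Thus, $\bv$ is uniformly distributed, and $\bu$ is reached from $\bv$ by moving an independent distance $\br\leq C\delta$ in a uniformly distributed direction. For a function $F$ that is smooth near $v$, we define
\[
\mathcal{D}_NF(v)\coloneqq\frac{\E[F(\bu)\mid\bv=v]-F(v)}{e_N(B_n)}.
\]
By \eqref{eq:ball}, we have $e_N(B_n)=\E\,\varphi(\br)=\frac n2\,\E\,\br^2\,(1+O(\delta^2))\leq C\delta^2$. Hence, Taylor's formula gives
\begin{equation}\label{eq:DN}
\mathcal{D}_NF=\frac{1}{nm}\Delta_SF+O\big(\delta\|F\|_{C^3}\big).
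\end{equation}

Let $T$ be a diffeomorphism of $\Sp$ that is $C^1$-close to the identity, and let $J$ be its Jacobian. Almost surely, $g$ is differentiable at all points of $X=T(\vartheta U_N)$, and by Lemma~\ref{le:normal},
\[
q_X(T\bu)\geq\langle\nabla g(T\bv),T\bu\rangle\geq\tfrac12.
\]
It follows from \eqref{eq:polar} and a change of variables that
\begin{equation}\label{eq:average}
1+e_N(K)\leq\E\int_{\Sp}q_X^{-n}\dint\sigma\leq\E\big[\langle\nabla g(T\bv),T\bu\rangle^{-n}J(\bu)\big].
\end{equation}
On the other hand, $1=\int g^{-n}\dint\sigma=\E[\langle\nabla g(T\bv),T\bv\rangle^{-n}J(\bv)]$. Thus, the right-hand side of \eqref{eq:average} equals $1+e_N(B_n)\Psi_N(K,T)$, where
\[
\Psi_N(K,T)\coloneqq\int_{\Sp}\mathcal{D}_NF_y(v)\big|_{y=\nabla g(Tv)}\dint\sigma(v),\qquad F_y(u)\coloneqq\langle y,Tu\rangle^{-n}J(u).
\]
We have shown that
\begin{equation}\label{eq:transport}
\frac{e_N(K)}{e_N(B_n)}\leq\Psi_N(K,T).
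\end{equation}
Observe that $\mathcal{D}_N$ acts only on the smooth functions $F_y$, and that $K$ enters only through the parameter $y$. This allows us to expand $\Psi_N$ without any information on the second derivatives of $g$.

\begin{proposition}\label{prop:expansion}
Fix $k_0\geq 2$. For $K\in\Nn$, let
\[
w\coloneqq-\frac12\sum_{3\leq k\leq k_0}\nS p_k\qquad\text{and}\qquad T_w(v)\coloneqq\frac{v+w(v)}{|v+w(v)|},
\]
so that $T_w=\id$ if $k_0=2$. As $K\to B_n$ and $N\to\infty$, independently of each other,
\[
\Psi_N(K,T_w)=1-\sum_{3\leq k\leq k_0}\frac{\lambda_k-2n}{4m}\,\lambda_k\|p_k\|^2+\frac{n+1}{m}\sum_{k>k_0}\lambda_k\|p_k\|^2+o\big(\|\nS p\|^2\big).
\]
\end{proposition}
\begin{proof}
Let $\mathcal{W}$ be the finite-dimensional space of spherical gradients of polynomials of degree at most $k_0$, equipped with some norm $|\cdot|$. For $z\in\Sp$, small $\eta\in\Rn$, and small $w\in\mathcal{W}$, we take $T=T_w$ and define
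\[
L_N(z,\eta,w)\coloneqq\frac{\mathcal{D}_NF_{z+\eta}(T^{-1}z)}{J(T^{-1}z)}.
\]
Substituting $z=Tv$, we obtain $\Psi_N(K,T_w)=\int L_N(z,a(z),w)\dint\sigma(z)$. Let $L$ be defined in the same way with $\frac{1}{nm}\Delta_S$ in place of $\mathcal{D}_N$. Both operators commute with rotations and with differentiation in the parameters. By \eqref{eq:DN}, $L_N$ and its derivatives in $(\eta,w)$ up to order three therefore converge to those of $L$, uniformly for $z\in\Sp$ and $(\eta,w)$ in a fixed neighborhood of zero.

The terms of order zero and one can be computed exactly for every $N$. We have $L_N(z,tz,0)=(1+t)^{-n}$, and $L_N(z,\cdot,0)$ is invariant under the rotations that fix $z$. Hence, $L_N(z,o,0)=1$ and $\partial_\eta L_N(z,o,0)=-nz$. Furthermore, $w\mapsto\int\partial_wL_N(z,o,0)[w]\dint\sigma(z)$ is a rotation invariant linear functional on $\mathcal{W}$. It vanishes, since there is no rotation invariant tangent vector field other than zero. Taylor's formula now gives
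\[
\Psi_N(K,T_w)=1-n\int_{\Sp}p\dint\sigma+\mathcal{Q}(p,w)+o\big(\|a\|^2+|w|^2\big),
\]
where
\[
\mathcal{Q}(p,w)\coloneqq\frac12\,\frac{\mathrm{d}^2}{\mathrm{d}t^2}\Big|_{t=0}\int_{\Sp}L(z,ta(z),tw)\dint\sigma(z).
\]
Here, we used that the cubic remainder is $O\big((\|a\|_\infty+|w|)(\|a\|^2+|w|^2)\big)$. For the field $w$ in the statement, $|w|=O(\|p\|)$. Thus, by Lemma~\ref{le:normal},
\begin{equation}\label{eq:Q}
\Psi_N(K,T_w)=1+\mathcal{Q}(p,w)-\frac{n(n+1)}{2}\|p\|^2+o\big(\|\nS p\|^2\big).
\end{equation}
Since $a$ and $w$ depend linearly on $p$, the quadratic term in \eqref{eq:Q} extends to a continuous, rotation invariant quadratic form on $H^1(\Sp)$. By Schur's lemma, harmonics of different degrees are orthogonal with respect to it.

It remains to evaluate this form when $p$ is a harmonic of degree $k$ and $w=-\theta\,\nS p$ with $\theta\in\{0,\frac12\}$. For the rest of the proof, let $g$ be the $1$-homogeneous extension of $1+tp$, and let $T=T_{tw}$. For $y=\nabla g(Tv)$, the function $F_y-(g\circ T)^{-n}J$ and its gradient vanish at $v$, and its Hessian at $v$ equals $n\,g(Tv)^{-n-1}J(v)M(v)$, where $M(v)$ is the pullback of $D^2g(Tv)$ under the differential of $T$. Since $\Delta_S\big((g\circ T)^{-n}J\big)$ has integral zero,
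\begin{equation}\label{eq:L_smooth}
\int_{\Sp}L(z,ta(z),tw)\dint\sigma(z)=\int_{\Sp}g(z)^{-n-1}\,\frac{\tr M(T^{-1}z)}{m}\dint\sigma(z).
\end{equation}
On the tangent spaces, $D^2g=\mathrm{Id}+tR$ with $R=\nS^2p+p\,\mathrm{Id}$. Let $\mu\coloneqq\lambda_k/m$, and let a subscript $0$ denote the traceless part of a matrix. Then $\frac1m\tr R=(1-\mu)p$, and Bochner's formula $\|\nS^2p\|^2=\lambda_k(\lambda_k-m+1)\|p\|^2$ gives
\[
\|R_0\|^2=m(n-2)\mu(\mu-1)\|p\|^2.
\]
Define $s$ by $1+s=1/(J\circ T^{-1})$. Then $\int s\dint\sigma=0$ and $s=-t\theta m\mu\,p+O(t^2)$. At $T^{-1}z$, we have $\det M=(1+s)^{-2}\det(\mathrm{Id}+tR)$ and $|M_0|=|t(1-2\theta)R_0|+O(t^2)$. Every symmetric matrix $A=\mathrm{Id}+O(t)$ satisfies
\[
\frac{\tr A}{m}=(\det A)^{1/m}+\frac{|A_0|^2}{2m}+O(t^3).
\]
Applying this to $M$ and to $\mathrm{Id}+tR$, we see that \eqref{eq:L_smooth} equals
\[
\int_{\Sp}(1+tp)^{-n-1}\big(1+t(1-\mu)p\big)(1+s)^{-2/m}\dint\sigma+\frac{2\theta(\theta-1)}{m}\,t^2\|R_0\|^2+O(t^3).
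\]
The term that is linear in $s$ integrates to zero. Collecting the terms of order $t^2$, we find that $\mathcal{Q}(p,w)-\frac{n(n+1)}{2}\|p\|^2$ is $\|p\|^2$ times
\[
(n+1)\mu-2\theta\mu(n+\mu)+(n+1)\theta^2\mu^2+2\theta(\theta-1)(n-2)\mu(\mu-1).
\]
This equals $(n+1)\mu$ for $\theta=0$ and $\mu(2n-\lambda_k)/4$ for $\theta=\frac12$. Finally, by Lemma~\ref{le:normal}, the degrees $k\leq 2$ contribute only $o(\|\nS p\|^2)$ to \eqref{eq:Q}.
\end{proof}

\begin{remark}
The coefficient $\lambda_k-2n$ vanishes for $k=2$, as it should by affine invariance, and it is positive for $k\geq 3$. One cannot simply let $k_0\to\infty$ in Proposition~\ref{prop:expansion}, since the error term depends on $k_0$.\dssymb
\end{remark}

\section{The volume saved at the ridges}\label{sec:ridges}

We now take $T=\id$ and examine what was given away in the second inequality of \eqref{eq:average}. For $\vartheta\in\SOn$, let $q\coloneqq q_{\vartheta U_N}$, and define $\tilde q\leq q$ almost everywhere by
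\[
\tilde q(x)\coloneqq\langle\nabla g(\vartheta v),x\rangle\qquad\text{for }x\in\vartheta\pos(F_v),\ v\in U_N.
\]
With
\[
\Gamma_N(K)\coloneqq\E\int_{\Sp}\big(\tilde q^{-n}-q^{-n}\big)\dint\sigma\geq 0,
\]
the first inequality of \eqref{eq:average} reads
\begin{equation}\label{eq:with_gain}
\frac{e_N(K)}{e_N(B_n)}\leq\Psi_N(K,\id)-\frac{\Gamma_N(K)}{e_N(B_n)}.
\end{equation}

Let $v,v'\in\Sp$ be linearly independent points at which $g$ is differentiable. We denote by $\tau(v,v')$ the length of the orthogonal projection of $\nabla g(v)-\nabla g(v')$ onto $\{v,v'\}^\perp$, and we set
\[
\alpha(v,v')\coloneqq\Big\langle\nabla g(v)-\nabla g(v'),\frac{v-v'}{|v-v'|}\Big\rangle\qquad\text{and}\qquad\omega\coloneqq\frac{\tau^2}{\alpha+\tau},
\]
where $\omega\coloneqq 0$ if $\tau=0$. By convexity, $\alpha\geq 0$. For $d\in(0,\pi)$, we write $\E_d$ for the mean with respect to the rotation invariant distribution on pairs $(v,v')$ at spherical distance $d$.

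\begin{lemma}\label{le:ridge}
If $K$ is close to $B_n$ and $N$ is large, then $\Gamma_N(K)\geq c\delta\,\E_d\,\omega$ for some $d\in[c\delta,C\delta]$.
\end{lemma}
\begin{proof}
Let $\rho=c\delta$ be the radius in Lemma~\ref{le:Delone}(b). The balls $z_v+\rho B_n$ lie in the shell $\{x:\,||x|-1|\leq C\delta\}$, and by Lemma~\ref{le:Delone}(a), no point belongs to more than $C$ of them. Since $\frac12\leq\tilde q\leq q\leq 2$ on $\Sp$ and both functions are $1$-homogeneous,
\begin{equation}\label{eq:shell}
\int_{\Sp}\big(\tilde q^{-n}-q^{-n}\big)\dint\sigma\geq\frac c\delta\sum_{v\in U_N}\int_{\vartheta z_v+\rho B_n}(q-\tilde q)\dint x.
\end{equation}

Consider one term of this sum. To ease notation, we write $v,v',z$ for $\vartheta v,\vartheta v',\vartheta z_v$, and we put $y\coloneqq\nabla g(v)-\nabla g(v')$ and $\nu\coloneqq(v-v')/|v-v'|$. We may assume that $\tau>0$ and, after exchanging $v$ and $v'$ if necessary, that $\langle y,z\rangle\geq 0$. At almost every $x\in z+\rho B_n$ with $\langle x,\nu\rangle<0$, we have $\tilde q(x)=\langle\nabla g(v'),x\rangle$, and hence
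\[
q(x)-\tilde q(x)\geq\langle y,x\rangle.
\]
The projection $\bar y$ of $y$ onto $\nu^\perp$ satisfies $|\bar y|\geq\tau$. The set of all $\bar x\in\nu^\perp$ with $|\bar x-z|\leq\rho/2$ and $\langle\bar x-z,\bar y\rangle\geq\rho|\bar y|/4$ has $(n-1)$-dimensional measure $c\rho^{n-1}$, and $\langle y,\bar x\rangle\geq\rho\tau/4$ on this set. For such $\bar x$ and
\[
0<t<\frac{\rho\,\tau}{8(\alpha+\tau)},
\]
the point $x=\bar x-t\nu$ lies in $z+\rho B_n$ and satisfies $\langle y,x\rangle\geq\rho\tau/4-\alpha t\geq\rho\tau/8$. Thus, the term under consideration is at least $c\rho^{n+1}\omega(v,v')$.

Its mean over $\vartheta$ is therefore at least $c\delta^{n+1}\E_d\,\omega$, where $d\in[c\delta,C\delta]$ is the distance between $v$ and $v'$. There are $N=\delta^{1-n}$ terms in \eqref{eq:shell}, and the claim follows if we choose the one for which $\E_d\,\omega$ is smallest.
\end{proof}

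The next lemma passes from the scale of the facets to larger scales. At the same time, it removes the denominator of $\omega$.

\begin{lemma}\label{le:chain}
If $|\nabla g|\leq 2$, $j\in\N$, and $jd\leq 1$, then $\E_{jd}\,\tau^2\leq 10j\,\E_d\,\omega$.
\end{lemma}
\begin{proof}
Let $v_0,\ldots,v_j$ be consecutive points at distance $d$ on a great circle, rotated at random. Put $y_i\coloneqq\nabla g(v_i)$ and $\nu_i\coloneqq(v_i-v_{i-1})/|v_i-v_{i-1}|$, and let $\alpha_i,\tau_i,\omega_i$ belong to the pair $(v_i,v_{i-1})$. Since $|\nu_{i+1}-\nu_i|\leq d$, summation by parts gives
\[
\sum_{i=1}^j\alpha_i=\langle y_j,\nu_j\rangle-\langle y_0,\nu_1\rangle-\sum_{i=1}^{j-1}\langle y_i,\nu_{i+1}-\nu_i\rangle\leq 6.
\]
By the Cauchy--Schwarz inequality, $t\coloneqq\sum_i\tau_i$ therefore satisfies $t^2\leq(6+t)\sum_i\omega_i$. All pairs span the same plane, so $\tau\coloneqq\tau(v_0,v_j)$ is at most $t$. Since also $\tau\leq 4$,
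\[
\frac{\tau^2}{10}\leq\frac{\tau^2}{6+\tau}\leq\frac{t^2}{6+t}\leq\sum_{i=1}^j\omega_i.
\]
It remains to take expectations.
\end{proof}

\begin{lemma}\label{le:spectral}
For every $h\in(0,\pi)$,
\[
\E_h\,\tau^2=\frac{2(n-2)}{n-1}\sum_{k\geq 1}\big(1-G_k(\cos h)\big)\lambda_k\|p_k\|^2.
\]
\end{lemma}
\begin{proof}
Given $(v,v')$, let $e$ be a uniformly distributed unit vector in the $(n-2)$-dimensional space $\{v,v'\}^\perp$. By \eqref{eq:def_p}, we have $\langle\nabla g(v),e\rangle=\partial_ep(v)$, and likewise at $v'$. Thus,
\[
\frac{\E_h\,\tau^2}{n-2}=\E\big(\partial_ep(v)-\partial_ep(v')\big)^2=\frac2m\|\nS p\|^2-2\,\E\big[\partial_ep(v)\,\partial_ep(v')\big].
\]
If $p$ is a polynomial, we insert $x=v\cos s+e\sin s$ and $x'=v'\cos s'+e\sin s'$ into \eqref{eq:FH}, so that $\langle x,x'\rangle=\cos h\cos s\cos s'+\sin s\sin s'$. Applying $\partial_s\partial_{s'}$ at $s=s'=0$ shows that the last expectation equals $\sum_k\|p_k\|^2P_k'(\cos h)$. By continuity, this extends to all $p\in H^1(\Sp)$, and the claim follows from $P_k'=\frac{\lambda_k}{m}G_k$.
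\end{proof}

We now combine the three lemmas.

\begin{proposition}\label{prop:gain}
For every $M>0$, there exists $k_0\geq 3$ such that
\[
\frac{\Gamma_N(K)}{e_N(B_n)}\geq M\sum_{k>k_0}\lambda_k\|p_k\|^2
\]
for all large $N$ and all $K$ in a neighborhood of $B_n$ in $\Nn$ that does not depend on $N$.
\end{proposition}
\begin{proof}
Let $h_0\in(0,\frac12]$, and choose $k_0\geq 3$ so that $G_k(\cos h)\leq\frac12$ for all $k>k_0$ and $h\in[h_0,2h_0]$. Let $d$ be as in Lemma~\ref{le:ridge}. For large $N$, we have $d\leq h_0$, so $jd\in[h_0,2h_0]$ for some $j\in\N$. All terms of the series in Lemma~\ref{le:spectral} are nonnegative, and $\frac{n-2}{n-1}\geq\frac12$ since $n\geq 3$. Together with Lemma~\ref{le:chain} and $e_N(B_n)\leq C\delta^2$, this gives
\[
\frac12\sum_{k>k_0}\lambda_k\|p_k\|^2\leq\E_{jd}\,\tau^2\leq\frac{20h_0}{d}\,\E_d\,\omega\leq Ch_0\,\frac{\Gamma_N(K)}{\delta^2}\leq Ch_0\,\frac{\Gamma_N(K)}{e_N(B_n)}.
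\]
As $C$ depends only on $n$, it suffices to take $h_0\leq 1/(2CM)$.
\end{proof}

\section{Proofs of Theorem~\ref{mainThm} and Theorem~\ref{stabThm}}\label{sec:proofs}

We first show that the ball is a strict maximizer in a neighborhood that does not depend on $N$.

\begin{proposition}\label{prop:local}
There exist $N_1\in\N$ and an open neighborhood $\mathcal{U}$ of $B_n$ in $\Nn$ such that
\[
\frac{e_N(K)}{e_N(B_n)}\leq 1-\frac{1}{11}\|\nS p\|^2
\]
for every $K\in\mathcal{U}$ and every $N\geq N_1$.
\end{proposition}
\begin{proof}
Let $k_0$ be given by Proposition~\ref{prop:gain} with $M=96$, and put
\[
\Sigma_1\coloneqq\sum_{3\leq k\leq k_0}\lambda_k\|p_k\|^2,\qquad\Sigma_2\coloneqq\sum_{k>k_0}\lambda_k\|p_k\|^2.
\]
By Lemma~\ref{le:normal}, $\Sigma_1+\Sigma_2=(1+o(1))\|\nS p\|^2$. We use Proposition~\ref{prop:expansion} twice, with the cutoffs $2$ and $k_0$, and we choose $\mathcal{U}$ and $N_1$ so that Proposition~\ref{prop:gain} applies and both error terms are at most $(\Sigma_1+\Sigma_2)/20$. Note that $\frac{n+1}{m}\leq 2$ and that $\frac{\lambda_k-2n}{4m}\geq\frac{n+3}{4m}>\frac14$ for $k\geq 3$. Hence, \eqref{eq:with_gain} and \eqref{eq:transport} give, respectively,
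\[
\frac{e_N(K)}{e_N(B_n)}\leq 1+3\Sigma_1-93\Sigma_2\qquad\text{and}\qquad\frac{e_N(K)}{e_N(B_n)}\leq 1-\frac15\Sigma_1+3\Sigma_2.
\]
The mean of these two bounds with weights $\frac1{31}$ and $\frac{30}{31}$ is $1-\frac{3}{31}(\Sigma_1+\Sigma_2)$. Since $\frac{3}{31}>\frac1{11}$, the claim follows after shrinking $\mathcal{U}$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainThm}}
By affine invariance, we may assume that $K\in\Nn$. The set $\Nn\setminus\mathcal{U}$ is compact and contains no ellipsoid. By Lemma~\ref{le:BS}, there exists $\varepsilon>0$ such that $(\vol_n(K^\circ)/\kappa_n)^{1/m}\leq 1-2\varepsilon$ on this set. We claim that for some $N_0\geq N_1$,
\begin{equation}\label{eq:far}
e_N(K)\leq(1-\varepsilon)\,e_N(B_n)\qquad\text{for all }K\in\Nn\setminus\mathcal{U}\text{ and }N\geq N_0.
\end{equation}
Otherwise, there would be counterexamples $(K_i,N_i)$ with $N_i\to\infty$, and a convergent subsequence of the bodies $K_i$ would contradict Proposition~\ref{prop:far}.

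For $N\geq N_0$, the inequality now follows from \eqref{eq:far} and Proposition~\ref{prop:local}. Since $e_N(B_n)>0$, equality forces $K\in\mathcal{U}$ and $\nS p=0$, that is, $K=B_n$. Conversely, equality holds for all ellipsoids by affine invariance.
\qed

\subsection{Proof of Theorem~\ref{stabThm}}
Since $\mathcal{A}$ is affinely invariant, we may again assume that $K\in\Nn$. If $K\notin\mathcal{U}$, we use \eqref{eq:far} and $\mathcal{A}(K)\leq 2$. If $K\in\mathcal{U}$, where we may assume that $\mathcal{U}$ was chosen so small that Lemma~\ref{le:normal} applies, then
\[
\mathcal{A}(K)\leq\frac{\vol_n(K\triangle B_n)}{\kappa_n}=\int_{\Sp}|g^{-n}-1|\dint\sigma\leq C\|p\|\leq C\|\nS p\|,
\]
and the estimate follows from Proposition~\ref{prop:local}.
\qed

\begin{remark}\label{re:exponent}
The exponent $2$ in Theorem~\ref{stabThm} cannot be lowered. Let $K_t$ have gauge function $1+tp$ on $\Sp$, where $p\neq 0$ is a harmonic of degree $3$ and $|t|$ is small. By \eqref{eq:Gruber}, the limit of $e_N(K_t)/e_N(B_n)$ as $N\to\infty$ is a smooth function of $t$. It attains its maximum $1$ at $t=0$ and is therefore $1-O(t^2)$. On the other hand, the gauge functions of ellipsoids form a finite-dimensional manifold whose tangent space at the ball consists of the harmonics of degree at most $2$. Thus, $\mathcal{A}(K_t)$ is of order $|t|$.\dssymb
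\end{remark}

\section{Applications}\label{sec:applications}

Throughout this section, $n\geq 3$ and $N\geq N_0(n)$.

\subsection{Strengthenings of Schneider's inequality}
Let $V_j$ denote the $j$th intrinsic volume. The case $j=1$ of the following result is Theorem~\ref{thm:Schneider}, and the case $j=n-1$ concerns bodies of given surface area.

\begin{corollary}
For every convex body $K$ and every $j\in\{1,\ldots,n\}$,
\[
\Phi_N(K)\leq\left(\frac{V_j(K)}{V_j(B_n)}\right)^{n/j}\Phi_N(B_n).
\]
If $K$ has its centroid at $o$, then $\Phi_N(K)\vol_n(K^\circ)\leq\Phi_N(B_n)\,\kappa_n$, with equality only for ellipsoids.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{mainThm} with the classical inequality $\vol_n(K)/\kappa_n\leq(V_j(K)/V_j(B_n))^{n/j}$ (see \cite[Section 7.4]{SchneiderBook}) and with Lemma~\ref{le:BS}, respectively.
\end{proof}

\begin{remark}
For a coercive log-concave function $f$, let $F_N(f)$ be the infimum of the integrals of its outer log-linearizations with at most $N$ slopes. It is shown in \cite[Section 9.2]{HM} that $F_N(f)\leq F_N(f_{\rm rot})$. If $f=e^{-g_K}$, then $F_N(f)=n!\,\Phi_N(K)$ and $f_{\rm rot}(x)=e^{-|x|/R}$ with $R=\max_{x\in K}|x|$. For these functions, Theorem~\ref{mainThm} allows us to replace $R$ by $(\vol_n(K)/\kappa_n)^{1/n}$, that is, to replace $f_{\rm rot}$ by the symmetric decreasing rearrangement of $f$.\dssymb
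\end{remark}

\subsection{Simultaneous inner and outer approximation}
L\'az\'ar \cite{Lazar} proved that, in the plane, ellipses maximize the ratio of the areas of the best circumscribed and inscribed $N$-gons. Dividing the inequalities of Theorem~\ref{mainThm} and Theorem~\ref{thm:Macbeath} gives an analogue in higher dimensions.

\begin{corollary}
For every convex body $K$ and every $M\geq n+1$,
\[
\frac{\Phi_N(K)}{I_M(K)}\leq\frac{\Phi_N(B_n)}{I_M(B_n)},
\]
with equality if and only if $K$ is an ellipsoid.
\end{corollary}

\subsection{The Wulff problem for polytopes}
Let $h_K$ be the support function of $K$. The \textit{anisotropic perimeter} of a polytope $P$ is $S_K(P)\coloneqq\sum_Fh_K(u_F)\vol_{n-1}(F)$, where $F$ runs through the facets of $P$ and $u_F$ is the outer unit normal of $F$. By the Wulff inequality, the quotient
\[
\mathcal{I}_K(P)\coloneqq\frac{S_K(P)^n}{n^n\vol_n(K)\vol_n(P)^{n-1}}
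\]
is at least $1$. Our last result shows that restricting the number of facets is most costly for the Euclidean perimeter.

\begin{corollary}
For every convex body $K$,
\[
\inf\nolimits_P\mathcal{I}_K(P)\leq\inf\nolimits_P\mathcal{I}_{B_n}(P),
\]
where $P$ ranges over the $n$-dimensional polytopes with at most $N$ facets. Equality holds if and only if $K$ is an ellipsoid.
\end{corollary}
\begin{proof}
We follow Minkowski's classical proof of Lindel\"of's theorem. Given $P$, let $P'$ be the intersection of the supporting halfspaces of $K$ whose normals are the facet normals of $P$. By Minkowski's first inequality,
\[
S_K(P)=S_{P'}(P)\geq n\vol_n(P)^{\frac{n-1}{n}}\vol_n(P')^{\frac1n},
\]
with equality if $P=P'$. Hence, $\inf_P\mathcal{I}_K(P)=1+e_N(K)$, and the claim follows from Theorem~\ref{mainThm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boroczky-2000}
K.~B\"or\"oczky, Jr., \emph{Approximation of general smooth convex bodies}, Adv. Math. \textbf{153} (2000), 325--341.

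\bibitem{CL}
M.~Cicalese and G.~P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{EG}
L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FG}
F.~Fodor and F.~Grundbacher, \emph{On the minimal area of quadrangles circumscribed about planar convex bodies}, arXiv:2506.05185.

\bibitem{Fuglede}
B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{GHK}
Y.~Gorodzha, S.~Hoehner, and G.~Kur, \emph{Approximating the Euclidean ball by polytopes: surprising rates in high dimensions}, arXiv:2610.34651.

\bibitem{Groemer}
H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

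\bibitem{Gruber-1993}
P.~M. Gruber, \emph{Asymptotic estimates for best and stepwise approximation of convex bodies II}, Forum Math. \textbf{5} (1993), 521--538.

\bibitem{Gruber-2004}
P.~M. Gruber, \emph{Optimum quantization and its applications}, Adv. Math. \textbf{186} (2004), 456--497.

\bibitem{HM}
S.~Hoehner and F.~Mussnig, \emph{Generalized outer linearizations and extremal properties of rotational epi-symmetrizations}, arXiv preprint, May 2026.

\bibitem{Lassak}
M.~Lassak, \emph{Parallelotopes of maximum volume in a simplex}, Discrete Comput. Geom. \textbf{21} (1999), 449--462.

\bibitem{Lazar}
D.~L\'az\'ar, \emph{Sur l'approximation des courbes convexes par des polygones}, Acta Sci. Math. (Szeged) \textbf{11} (1947), 129--132.

\bibitem{Macbeath}
A.~M. Macbeath, \emph{An extremal property of the hypersphere}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 245--247.

\bibitem{McCann}
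R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{MP}
V.~D. Milman and A.~Pajor, \emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{1376}, Springer, 1989, 64--104.

\bibitem{Petty}
C.~M. Petty, \emph{Affine isoperimetric problems}, Ann. New York Acad. Sci. \textbf{440} (1985), 113--127.

\bibitem{Sas}
E.~Sas, \emph{\"Uber eine Extremumeigenschaft der Ellipsen}, Compositio Math. \textbf{6} (1939), 468--470.

\bibitem{Schneider-1967}
R.~Schneider, \emph{Eine allgemeine Extremaleigenschaft der Kugel}, Monatsh. Math. \textbf{71} (1967), 231--237.

\bibitem{SchneiderBook}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

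\end{thebibliography}

\end{document}
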